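\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Hk}{\mathcal H}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[NLS in the energy space on $\Sp^4$ and $\Sp^5$]
{The nonlinear Schr\"odinger equation in the energy space on the spheres $\Sp^4$ and $\Sp^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be the Laplacian of the round sphere $\Sp^n$. For $n=4$ and $0<\alpha<5/3$ we prove that
$$
\int_0^{2\pi}\!\!\int_{\Sp^4}|e^{it\Delta}f|^\alpha\,|e^{it\Delta}g|^2\,dx\,dt\le C\|f\|_{H^1}^\alpha\|g\|_{L^2}^2 ,
$$
with no loss of derivatives. It follows that $i\partial_tu+\Delta u=|u|^\alpha u$, $1\le\alpha<5/3$, has a global flow on $H^1(\Sp^4)$ which is Lipschitz on bounded sets. We also show that on $\Sp^5$ no gauge-invariant equation, other than a linear one, has a uniformly continuous flow near the origin of $H^1$. Uniform well-posedness in the energy space was known to hold on $\Sp^3$ and to fail on $\Sp^6$. The transition thus occurs between dimensions four and five.
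\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be the Laplace--Beltrami operator of the unit sphere $\Sp^n\subset\mathbb R^{n+1}$. We write $\Hk_k$ for the spherical harmonics of degree $k$ and $P_k$ for the orthogonal projection onto them. Then
$$
e^{it\Delta}f=\sum_{k\ge0}e^{-it\lambda_k}P_kf,\qquad \lambda_k=k(k+n-1),
$$
is a function on $\T\times\Sp^n$, where $\T=\mathbb R/2\pi\mathbb Z$ carries its normalized measure.

This paper concerns the Cauchy problem
\begin{equation}\label{nls}
i\partial_tu+\Delta u=F(u),\qquad u(0)=u_0\in H^s(\Sp^n),
\end{equation}
where $F:\mathbb C\to\mathbb C$ is $C^1$ in the real sense. We call $F$ \emph{gauge invariant} if $F(z)=\phi(|z|)z$ with $\phi$ real, and \emph{defocusing} if moreover $\phi\ge0$. The models are $|z|^\alpha z$ and $\langle z\rangle^\alpha z$, where $\langle z\rangle=(1+|z|^2)^{1/2}$. They are energy subcritical for $\alpha<4/(n-2)$. The problem is \emph{uniformly well posed} in $H^s$ if each ball of $H^s$ carries, for some $T>0$, a uniformly continuous solution map into $C([0,T];H^s)$ which agrees with the classical solutions.

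Burq, G\'erard and Tzvetkov proved uniform well-posedness in the energy space $H^1$ on $\Sp^2$ \cite{BGT04}, and on $\Sp^3$ for subquintic nonlinearities \cite{BGT05b}. The quintic equation on $\Sp^3$ was treated by Herr \cite{He} and by Pausader--Tzvetkov--Wang \cite{PTW}. In the opposite direction, it is shown in \cite{BGT02} that uniform well-posedness fails in $H^1(\Sp^6)$ for $F=\langle z\rangle^\alpha z$, $0<\alpha\le1$. The instability comes from the harmonics $(x_1+ix_2)^K$. Normalized in $H^1$, they have height $K^{(n-5)/4}$, which is unbounded only for $n\ge6$.

This leaves the dimensions four and five. On $\Sp^4$ the cubic equation is well posed for $s>1$ \cite{Ya}, but the endpoint $L^4$ Strichartz estimate is false \cite{BGT04}; see also the discussion in \cite{DZZ}. G\'erard and Pierfelice \cite{GP} reached $H^1(\Sp^4)$ in two cases: for nonlocal nonlinearities of Hartree type, and for quadratic nonlinearities with zonal data. To our knowledge the question has remained open for local nonlinearities and general data on $\Sp^4$, and altogether on $\Sp^5$. For recent progress on space-time estimates on spheres see \cite{HS}, and for general powers on $\Sp^2$ see \cite{QSZZ}.

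We first treat $\Sp^4$. For $u=\sum_{m\in\mathbb Z}e^{imt}e^{it\Delta}f_m$ put
$$
\|u\|_{X^{s,b}}^2=\sum_m\langle m\rangle^{2b}\|f_m\|_{H^s}^2 .
$$
The restrictions to $[0,T]$, $T\le1$, form the usual Bourgain space $X_T^{s,b}$.

\begin{thm}\label{T1}
Let $n=4$ and $0<\alpha<5/3$. There is $b\in(0,1/2)$ such that, for every $b_1>1/2$,
\begin{equation}\label{main}
\iint_{\T\times\Sp^4}|u|^\alpha|w|^2\le C\|u\|_{X^{1,b_1}}^\alpha\|w\|_{X^{0,b}}^2 .
\end{equation}
The estimate fails if $X^{1,b_1}$ is replaced by $X^{s,b_1}$ with $s<1$.
\end{thm}

\begin{cor}\label{C1}
Let $n=4$ and $1\le\alpha<5/3$. Suppose that $F(0)=0$ and
\begin{equation}\label{F}
|DF(z)-DF(z')|\le C|z-z'|(1+|z|+|z'|)^{\alpha-1}.
\end{equation}
There is $b_1>1/2$ with the following property. For each ball of $H^1(\Sp^4)$ there is $T>0$ such that \eqref{nls} has a unique solution in $X^{1,b_1}_T\subset C([0,T];H^1)$ for all data in the ball, and the solution map is Lipschitz. If $F$ is gauge invariant and defocusing, the solutions are global, and the flow is Lipschitz on bounded sets over every bounded time interval.
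\end{cor}

The corollary applies to $\pm|z|^\alpha z$ for $1\le\alpha<5/3$, and to $\pm\langle z\rangle^\alpha z$ for $0<\alpha<5/3$. It also applies to every quadratic form in $z,\bar z$, so the local theory of \cite{GP} holds in $H^1$ without the zonal assumption.

The proof of Theorem \ref{T1} is built on an idea of Chen, Duong, Lee and Yan \cite{CDLY}, which develops an argument from \cite{BGT05a}. One freezes $x$ and integrates in $t$ first. The arithmetic of the $\lambda_k$ then bounds the solution by the square function $(\sum_k|P_kf(x)|^2)^{1/2}$, which can be estimated by methods suited to the wave equation. In \cite{CDLY} the first step costs $\ve$ derivatives, and \eqref{main} leaves no room for this. We show that when $u$ has frequency $N$ and $w$ has frequency $K\le N^2$, the cost of the first step is a power of the ratio $L=N^2/K$ alone. The second step then gains a power of the same ratio, because $\alpha<2$. The gain exceeds the cost when $\alpha<5/3$.

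\smallskip
In dimension five the answer is negative, however weak the nonlinearity.

\begin{thm}\label{T2}
Let $n\in\{4,5\}$ and $\frac{n-1}4\le s<\frac{n-2}2$. Let $F\in C^1$ be gauge invariant and not linear. For every sufficiently small $\ve>0$ there are a number $\sigma\ne0$ and global classical solutions $u_j,v_j$ of \eqref{nls} such that, for every $t\in\mathbb R$, as $j\to\infty$,
$$
\|u_j(t)\|_{H^s}\to\ve,\qquad \|v_j(t)\|_{H^s}\to\ve,\qquad
\|u_j(t)-v_j(t)\|_{H^s}\to2\ve\,|\sin(\sigma t/2)| .
$$
If $F$ is smooth, so are these solutions.
\end{thm}

No growth or sign condition is imposed on $F$. The solutions are exact rotating waves. Each $u_j$ combines a standing wave that focuses on a great circle with a beam of much higher frequency that runs along this circle. The standing wave tends to zero in $H^s$, but it keeps a fixed height on the circle and so shifts the phase of the beam. The beams are those of \cite{BGT02}. That a beam feels the average of a potential over its geodesic goes back to Weinstein \cite{We}. The use of a small low-frequency wave to dephase a high-frequency one appears in the work of Koch and Tzvetkov \cite{KT} on the Benjamin--Ono equation.

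Since the limit above vanishes at $t=0$ but not for small $t>0$, we obtain the following.

\begin{cor}\label{C2}
If $F\in C^1$ is gauge invariant and not linear, then \eqref{nls} is not uniformly well posed in $H^s(\Sp^5)$ for $1\le s<3/2$, nor in $H^s(\Sp^4)$ for $3/4\le s<1$.
\end{cor}

In particular, for $F=\langle z\rangle^\alpha z$ with $0<\alpha\le1$, the equation is uniformly well posed in the energy space on $\Sp^3$ and $\Sp^4$, and is not on $\Sp^5$ and $\Sp^6$. Two questions are not settled here. We do not reach the subcritical powers $5/3\le\alpha<2$ on $\Sp^4$; see Remark \ref{R1}. Nor does Theorem \ref{T2} exclude a merely continuous flow on $H^1(\Sp^5)$.

Section 2 contains the proofs of \eqref{main} and of Corollary \ref{C1}. Theorem \ref{T2} and the last assertion of Theorem \ref{T1} are proved in Section 3.

\section{Proof of Theorem \ref{T1}}

In this section $n=4$, and $K,M,N\ge1$ are dyadic. We write $k\sim K$ for $K\le k+1<2K$, and set
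$$
\Pi_K=\sum_{k\sim K}P_k,\qquad Sf=\Big(\sum_l|P_lf|^2\Big)^{1/2}.
$$
The projections $\Pi_{\le\mu}$ and $\Pi_{>\mu}$ are the corresponding sums of the $\Pi_K$. Let $Y_1,\dots,Y_{10}$ be the rotation fields $x_i\partial_j-x_j\partial_i$. They are skew-adjoint, they commute with each $P_k$, and $\Delta=\sum Y_i^2$.

We shall use band-limited majorants. Let $\mathcal F_D(t)=\sum_{|j|<D}(1-|j|/D)e^{ijt}$ be the Fej\'er kernel, and put $\mathcal K_D=2\mathcal F_{2D}+\mathcal F_D$. This is a nonnegative trigonometric polynomial of degree less than $2D$ and of mean $3$. If $A$ is a trigonometric polynomial of degree at most $D$, then $A=A*(2\mathcal F_{2D}-\mathcal F_D)$. Hence, by Jensen's inequality,
\begin{equation}\label{maj}
|A|^\alpha\le3^{\alpha-1}\,|A|^\alpha*\mathcal K_D,\qquad\alpha\ge1 .
\end{equation}

The first lemma performs the integration in time. The localization to intervals of length $N^2/K$ in its proof is in the spirit of \cite{HTT,He}.

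\begin{lemma}\label{L1}
Let $4/3\le\alpha\le2$ and $L=N^2/K\ge1$. Let
$$
A(t)=\sum_{l\sim N}a_le^{-i\lambda_lt},\qquad B(t)=\sum_{k\sim K}c_ke^{-i\lambda_kt}.
$$
Then, for every $\ve>0$,
$$
\int_\T|A|^\alpha|B|^2\,dt\le C_\ve L^{\frac\alpha2-\frac23+\ve}\|a\|_{\ell^2}^\alpha\|c\|_{\ell^2}^2 .
$$
\end{lemma}

\begin{proof}
Normalize $\|a\|_{\ell^2}=1$. The equation $\lambda_k+\lambda_{k'}=\tau$ reads $(2k+3)^2+(2k'+3)^2=4\tau+18$, so it has $O_\ve((1+\tau)^\ve)$ solutions. As in \cite[Lemma 2.1]{CDLY}, Parseval's identity for $B^2$ gives
\begin{equation}\label{L4}
\|B\|_{L^4(\T)}\le C_\ve K^\ve\|c\|_{\ell^2},
\end{equation}
and likewise for $A$. Since $K\le N^2$, H\"older's inequality proves the lemma when $L\ge N^{1/10}$ or $N$ is bounded. From now on $L<N^{1/10}$ and $N$ is large.

Let $V=|A|^\alpha*\mathcal K_D$ with $D=\lambda_{2N}$. It has degree $O(N^2)$. For $k,k'\sim K$ we have
\begin{equation}\label{gap}
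|\lambda_k-\lambda_{k'}|\ge K|k-k'| .
\end{equation}
Divide the range of $k$ into intervals $I$ of length $C_1L$, with $C_1$ a large constant, and let $B_I$ be the corresponding parts of $B$. By \eqref{gap}, $\int VB_I\overline{B_{I'}}=0$ unless $I$ and $I'$ are equal or adjacent. Thus
$$
\int_\T|A|^\alpha|B|^2\le C\sum_I\int_\T V|B_I|^2 .
$$
The function $V/3$ is an average of translates of $|A|^\alpha$, and translation does not change the numbers $|a_l|$. We may therefore assume that $c$ is supported in one interval $[k_0,k_0+C_1L]$, with $k_0\sim K$, and that $\|c\|_{\ell^2}=1$.

Put
$$
W(t,y)=\sum_{0\le\kappa\le C_1L}c_{k_0+\kappa}\,e^{-i(\kappa^2t+\kappa y)},
\qquad\text{so that}\qquad |B(t)|=|W(t,(2k_0+3)t)| .
$$
Bourgain's inequality \cite[Proposition 2.36]{Bo} states that $\|W\|_{L^6(\T^2)}\le C_\ve L^\ve$. Since $k_0\gg L^2$, a relation
$$
(2k_0+3)\sum_{i=1}^3(\kappa_i-\kappa_i')+\sum_{i=1}^3(\kappa_i^2-\kappa_i'^2)=0
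$$
forces both sums to vanish. Hence $\|B\|_{L^6(\T)}=\|W\|_{L^6(\T^2)}$, and
\begin{equation}\label{a43}
\int_\T|A|^{4/3}|B|^2\le\|A\|_{L^2}^{4/3}\|B\|_{L^6}^2\le C_\ve L^{\ve}.
\end{equation}

Next let $W_*(t)=\sup_y|W(t,y)|$. Bernstein's inequality in $y$ gives
$$
\|W_*\|_{L^2(\T)}\le\|W_*\|_{L^6(\T)}\le C_\ve L^{1/6+\ve}.
$$
Apply \eqref{maj} to $W(\cdot,y)$ for each $y$. We get $|B|^2\le3\,W_*^2*\mathcal K_{D'}$ with $D'=O(L^2)$. The frequencies of $A$ are $N$-separated and $N\gg L^2$, so only the mean of $|A|^2$ contributes to the integral against this majorant. Therefore
\begin{equation}\label{a2}
\int_\T|A|^2|B|^2\le9\|W_*\|_{L^2(\T)}^2\le C_\ve L^{1/3+\ve}.
\end{equation}
The lemma follows from \eqref{a43}, \eqref{a2} and H\"older's inequality for the measure $|B|^2dt$.
\end{proof}

The second lemma estimates the square function against the mass of a harmonic. For $\alpha=2$ it is the bilinear eigenfunction estimate of \cite{BGT05b}, and we follow that paper in using mixed norms.

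\begin{lemma}\label{L2}
Let $4/3<\alpha\le2$. For $g\in\Hk_k$,
\begin{equation}\label{space}
\int_{\Sp^4}(Sf)^\alpha|g|^2\le C(k+1)^{1-\frac\alpha2}\|f\|_{H^{2-2/\alpha}}^\alpha\|g\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ and the contribution of $P_0f$ are trivial, so all degrees below are positive. Use the coordinates
$$
x=(\rho e^{i\theta},y),\qquad y\in\mathbb R^3,\quad |y|<1,\quad \rho=(1-|y|^2)^{1/2}.
$$
The surface measure is $d\theta\,dy$. With $J=-i\partial_\theta$ we have
$$
-\Delta=\rho^{-2}J^2-\operatorname{div}_y\big((I-yy^T)\nabla_y\big).
$$

\emph{Step 1: a bound on slices.} Let $h=\sum_mh_m(y)e^{im\theta}\in\Hk_k$. Each term lies in $\Hk_k$, and $h_m$ is $\rho^{|m|}$ times a polynomial. Pair the equation for $h_m$ with $h_{m'}$, where $m,m'\ne0$, and integrate by parts in $y$. There are no boundary terms, and we find
$$
(m^2-m'^2)\int h_m\overline{h_{m'}}\,\frac{dy}{\rho^2}=0,\qquad
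m^2\int|h_m|^2\frac{dy}{\rho^2}\le\lambda_k\int|h_m|^2dy .
$$
Treating $m>0$ and $m<0$ separately, we obtain for every $\theta$
\begin{equation}\label{slice}
\int|Jh(\theta,y)|^2dy\le2\sum_mm^2\int|h_m|^2\frac{dy}{\rho^2}\le Ck^2\|h\|_{L^2}^2 .
\end{equation}

\emph{Step 2: mixed norms.} For $h\in\Hk_k$ let $T_k(\theta)h$ be the restriction of $k^{-1}Jh(\theta,\cdot)$ to $\{|y|\le1/2\}$. The kernel of $T_k(\theta)T_k(\theta')^*$ is $k^{-2}\partial_\theta\partial_{\theta'}Z_k(x\cdot x')$, where the zonal harmonic $Z_k$ is a constant multiple of $(2k+3)C_k^{3/2}$. The Gegenbauer polynomials satisfy (see \cite[(4.7.14) and \S7.33]{Sz})
$$
(C_k^\nu)'=2\nu C_{k-1}^{\nu+1},\qquad
|C_k^\nu(\cos\varphi)|\le C(k+1)^{2\nu-1}(1+k\sin\varphi)^{-\nu}.
$$
Let $x\cdot x'=\cos\varphi$. The derivatives of $x\cdot x'$ in $\theta$ and in $\theta'$ are at most $\sin\varphi$ in size. Also
$$
\sin\varphi=|x\wedge x'|\ge\rho\rho'|\sin(\theta-\theta')| .
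$$
So the kernel is $O\big(k^3(1+k|\sin(\theta-\theta')|)^{-3/2}\big)$. Interpolation with \eqref{slice} gives, for $2\le p\le\infty$,
$$
\|T_k(\theta)T_k(\theta')^*\|_{L^{p'}\to L^p}\le C\Big(k^3\big(1+k|\sin(\theta-\theta')|\big)^{-3/2}\Big)^{1-2/p}.
$$
By the $TT^*$ argument, with Young's inequality in the first case below and the Hardy--Littlewood--Sobolev inequality in the second,
\begin{align}
\|T_kh\|_{L^2_\theta L^p_y}&\le Ck^{1-3/p}\|h\|_{L^2},&&6<p\le\infty,\label{m1}\\
\|T_kh\|_{L^q_\theta L^p_y}&\le Ck^{1/q}\|h\|_{L^2},&&2\le p<6,\quad \tfrac2q=\tfrac32\big(1-\tfrac2p\big).\label{m2}
\end{align}
(For $p=2$, \eqref{m2} is \eqref{slice}.)

Define $p_1,p_2,q$ by
$$
\frac6{p_1}=\frac4\alpha-2,\qquad \frac\alpha{p_1}+\frac2{p_2}=1,\qquad \frac\alpha2+\frac2q=1 .
$$
Then $p_1>6$, and the pair $(q,p_2)$ is allowed in \eqref{m2}. Write $f_l=P_lf$, and let $\mathcal M$ denote the right side of \eqref{space}, up to a constant. The inequalities of H\"older and Minkowski give
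\begin{equation}\label{withJ}
\int_{|y|\le1/2}\Big(\sum_l\frac{|Jf_l|^2}{l^2}\Big)^{\alpha/2}\frac{|Jg|^2}{k^2}
\le\Big(\sum_l\|T_lf_l\|_{L^2_\theta L_y^{p_1}}^2\Big)^{\alpha/2}\|T_kg\|_{L^q_\theta L_y^{p_2}}^2\le\mathcal M .
\end{equation}

\emph{Step 3: averaging.} Estimate \eqref{withJ} holds in every rotated coordinate system, and we average it over $SO(5)$. Fix $x$. With a fixed positive probability $x$ lies in the rotated region $\{|y|\le1/2\}$. On this event the rotated field $\partial_\theta$ has length at least $1/2$ at $x$, and its direction is uniformly distributed. For nonnegative quadratic forms $Q_1,Q_2$ on $\mathbb R^4$,
$$
\int_{|e|=1}Q_1(e)^{\alpha/2}Q_2(e)\,de\ge c\,(\operatorname{tr}Q_1)^{\alpha/2}\operatorname{tr}Q_2 .
$$
This follows by compactness, since a nonzero form is nonzero almost everywhere. Consequently
\begin{equation}\label{grad}
\int_{\Sp^4}\Big(\sum_l\frac{|\nabla f_l|^2}{l^2}\Big)^{\alpha/2}\frac{|\nabla g|^2}{k^2}\le C\mathcal M .
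\end{equation}
Finally, any $h\in\Hk_k$ equals $-\lambda_k^{-1}\sum_iY_i^2h$. Hence $|h|\le\sum_ik^{-1}|\nabla h^{(i)}|$, where $h^{(i)}=k^{-1}Y_ih$ lies in $\Hk_k$ and has norm at most $C\|h\|_{L^2}$. Applying \eqref{grad} to the $f_l^{(i)}$ and $g^{(j)}$ proves \eqref{space}.
\end{proof}

We now combine the two lemmas for a single dyadic block of $w$.

\begin{lemma}\label{L3}
Let $4/3<\alpha<5/3$. There are $b\in(0,1/2)$ and $\delta>0$ such that, if $u=e^{it\Delta}f$ with $\|f\|_{H^1}\le1$ and $w=\Pi_Kw$, then
\begin{align}
\iint|u|^\alpha|w|^2&\le C\|w\|_{X^{0,b}}^2,\label{E1}\\
\iint|\Pi_{>K^{3/4}}u|^\alpha|w|^2&\le CK^{-\delta}\|w\|_{X^{0,b}}^2 .\label{E2}
\end{align}
\end{lemma}

\begin{proof}
Write $w=\sum_me^{imt}e^{it\Delta}g_m$, and let $w_M$ be the part with $M\le|m|+1<2M$. Let $L=N^2/K\ge1$ and $\gamma=(5/3-\alpha)/2$. We claim that
\begin{align}
\iint|\Pi_Nu|^\alpha|w_M|^2&\le CL^{-\gamma}M\,\|w_M\|_{L^2}^2,\label{I}\\
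\iint|\Pi_{\le N}u|^\alpha|w_M|^2&\le CL\,M^{\alpha/2}\|w_M\|_{L^2}^2 .\label{II}
\end{align}

For \eqref{I}, apply Lemma \ref{L1} at each point $x$, with $a_l=P_lf(x)$ and $c_k=P_kg_m(x)$. Then integrate in $x$ by Lemma \ref{L2}. Since
$$
K^{1-\alpha/2}\|\Pi_Nf\|_{H^{2-2/\alpha}}^\alpha\le CL^{\alpha/2-1},
$$
we get
$$
\iint|\Pi_Nu|^\alpha|e^{it\Delta}g_m|^2\le C_\ve L^{\alpha-5/3+\ve}\|g_m\|_{L^2}^2 .
$$
Summation in $m$ by the Cauchy--Schwarz inequality gives \eqref{I}.

If $M\ge K$, then \eqref{II} follows from $\|\Pi_{\le N}u\|_{L^\infty}\le CN\le C(LM)^{1/2}$. Suppose $M<K$, and fix $x$. Let $V=|\Pi_{\le N}u(\cdot,x)|^\alpha*\mathcal K_D$ with $D=\lambda_{2N}$. Then $V$ has degree $O(N^2)$, and $\|V\|_{L^{2/\alpha}(\T)}\le3\,Sf(x)^\alpha$. The time frequencies of $P_kw_M$ are within $2M$ of $-\lambda_k$. By \eqref{gap}, the functions $P_kw_M$ and $P_{k'}w_M$ are orthogonal in $L^2(V\,dt)$ once $|k-k'|\ge C_1L$. With $2/q=1-\alpha/2$, the inequalities of H\"older and Bernstein yield
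\begin{align*}
\int_\T V|w_M|^2dt&\le CL\sum_k\|V\|_{L^{2/\alpha}}\|P_kw_M(\cdot,x)\|_{L^q(\T)}^2\\
&\le CLM^{\alpha/2}\sum_k\sum_{M\le|m|+1<2M}Sf(x)^\alpha|P_kg_m(x)|^2 .
\end{align*}
The case $\alpha=2$ of Lemma \ref{L2} and H\"older's inequality give $\int(Sf)^\alpha|g|^2\le C\|g\|_{L^2}^2$ for every harmonic $g$. Integration in $x$ proves \eqref{II}.

Estimate \eqref{II} applies to $\Pi_Nu$ as well. Take its geometric mean with \eqref{I}, giving \eqref{II} a small positive weight. The result is the bound $CL^{-\gamma/2}M^{2b'}\|w_M\|_{L^2}^2$ for some $b'\in(\alpha/4,1/2)$. Choose $b\in(b',1/2)$ and sum in $M$. We obtain, for $N^2\ge K$,
$$
\iint|\Pi_Nu|^\alpha|w|^2\le C\Big(\frac K{N^2}\Big)^{\gamma/2}\|w\|_{X^{0,b}}^2 .
$$
If $N_0$ is the least dyadic number with $N_0^2\ge K$, then \eqref{II} gives in the same way
$$
\iint|\Pi_{\le N_0}u|^\alpha|w|^2\le C\|w\|_{X^{0,b}}^2 .
$$
Both assertions now follow from the triangle inequality in $L^\alpha(|w|^2dx\,dt)$.
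\end{proof}

\begin{proof}[Proof of \eqref{main}]
By H\"older's inequality for the measure $|w|^2dx\,dt$, we may assume $4/3<\alpha<5/3$. If $u=\sum e^{imt}e^{it\Delta}f_m$, then $\sum\|f_m\|_{H^1}\le C\|u\|_{X^{1,b_1}}$. By Minkowski's inequality we may thus take $u=e^{it\Delta}f$ with $\|f\|_{H^1}=1$. By Fatou's lemma we may assume that only finitely many of the blocks $w_K=\Pi_Kw$ are nonzero.

Put $d_K=\|w_K\|_{X^{0,b}}$. We shall show that, for some $\delta'>0$ and all $K'\le K$,
\begin{equation}\label{off}
\Big|\iint|u|^\alpha w_{K'}\overline{w_K}\Big|\le C\Big(\frac{K'}K+K^{-\delta'}\Big)d_{K'}d_K .
\end{equation}
Schur's test then gives \eqref{main}. For $K'=K$ this is \eqref{E1}, so let $K'<K$. Split $u=u^\flat+u^\sharp$, with $u^\sharp=\Pi_{>K^{3/4}}u$. Then
$$
\big||u|^\alpha-|u^\flat|^\alpha\big|\le E:=C|u^\sharp|(|u|+|u^\flat|)^{\alpha-1}.
$$
By H\"older's inequality and Lemma \ref{L3},
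$$
\iint E|w_{K'}|^2\le Cd_{K'}^2,\qquad \iint E|w_K|^2\le CK^{-\delta/\alpha}d_K^2 .
$$
So, by the Cauchy--Schwarz inequality, we may replace $|u|^\alpha$ in \eqref{off} by the $C^1$ function $V=|u^\flat|^\alpha$.

Write $w_K=\sum_iY_ih_i$, where $h_i=Y_i\Delta^{-1}w_K$. Then $h_i=\Pi_Kh_i$ and $\|h_i\|_{X^{0,b}}\le Cd_K/K$. Integration by parts gives
$$
\iint Vw_{K'}\overline{w_K}=-\sum_i\iint\big((Y_iV)\,w_{K'}+V\,Y_iw_{K'}\big)\overline{h_i}.
$$
Here $|Y_iV|\le\alpha|u^\flat|^{\alpha-1}|Y_iu^\flat|$, and $Y_iu^\flat$ is a free solution with $H^1$ norm $O(K^{3/4})$. Moreover $\|Y_iw_{K'}\|_{X^{0,b}}\le CK'd_{K'}$. By \eqref{E1} and H\"older's inequality, the right side is at most $C(K^{-1/4}+K'/K)d_{K'}d_K$. This proves \eqref{off}.
\end{proof}

\begin{rem}\label{R1}
The restriction $\alpha<5/3$ comes only from the factor $L^{1/3}$ in \eqref{a2}. If \eqref{a2} held with $L^\ve$, the same proof would give Theorem \ref{T1} and Corollary \ref{C1} up to any $\alpha<2$. We have not been able to prove this.
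\end{rem}

We close the section with the application to \eqref{nls}.

\begin{proof}[Proof of Corollary \ref{C1}]
Take $b$ from Theorem \ref{T1} and fix $b_1\in(1/2,1-b)$. Let $u,v$ lie in a ball of radius $R$ in $X^{1,b_1}$, and put $\Theta=1+|u|+|v|$. By \eqref{F} and the chain rule,
\begin{align*}
|F(u)-F(v)|&\le C\Theta^\alpha|u-v|,\\
|Y_i(F(u)-F(v))|&\le C\Theta^\alpha|Y_i(u-v)|+C\Theta^{\alpha-1}|u-v|\,|Y_iv| .
\end{align*}
The Cauchy--Schwarz and H\"older inequalities and \eqref{main} give
\begin{align*}
\iint\Theta^\alpha|w_1w_2|&\le C_R\|w_1\|_{X^{0,b}}\|w_2\|_{X^{0,b}},\\
\iint\Theta^{\alpha-1}|u-v|\,|w_1w_2|&\le C_R\|u-v\|_{X^{1,b_1}}\|w_1\|_{X^{0,b}}\|w_2\|_{X^{0,b}} .
\end{align*}
Since $\|h\|_{X^{1,-b}}^2=\|h\|^2_{X^{0,-b}}+\sum_i\|Y_ih\|^2_{X^{0,-b}}$, duality yields
\begin{equation}\label{lip}
\|F(u)-F(v)\|_{X^{1,-b}}\le C_R\|u-v\|_{X^{1,b_1}} .
\end{equation}
The same bound follows for the restriction spaces. We recall the standard linear estimate (see \cite{Gi} or \cite[Section 2]{BGT05a}): for $0<b<1/2<b_1<1-b$ and $0<T\le1$,
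$$
\Big\|\int_0^te^{i(t-t')\Delta}h(t')\,dt'\Big\|_{X_T^{1,b_1}}\le CT^{1-b-b_1}\|h\|_{X_T^{1,-b}} .
$$
Thus the Duhamel map is a contraction on a ball of $X_T^{1,b_1}$, for a time $T$ that depends only on a bound for $\|u_0\|_{H^1}$. This gives existence and Lipschitz dependence. The same estimates on short subintervals give uniqueness in $X_T^{1,b_1}$.

Now let $F=\phi(|z|)z$ with $\phi\ge0$. It suffices to prove conservation of the mass and of the energy
$$
\mathcal E(u)=\frac12\int|\nabla u|^2+\int\Big(\int_0^{|u|}\phi(\rho)\rho\,d\rho\Big),
$$
for then the local result can be iterated. Put $u_N=\Pi_{\le N}u$, so that $i\partial_tu_N=-\Delta u_N+\Pi_{\le N}F(u)$. The derivative of $\|u_N\|_{L^2}^2$ is $2\operatorname{Im}\langle F(u),u_N\rangle$, which tends to zero boundedly. So the mass is conserved. For the energy, a direct computation gives
$$
|\mathcal E(u_N(t))-\mathcal E(u_N(0))|\le
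\Big|\int_0^t\big\langle F(u_N)-F(u),\,-\Delta u_N+\Pi_{\le N}F(u)\big\rangle\,dt'\Big| .
$$
By \eqref{lip}, $F(u_N)\to F(u)$ in $X_T^{1,-b}$. The functions $1_{[0,t]}\Delta u_N$ are bounded in $X^{-1,b}$, because $b<1/2$. So the term with $\Delta u_N$ tends to zero.

For the other term, \eqref{L4} and Lemma \ref{L2} with $\alpha=2$ give
$$
\|e^{it\Delta}\Pi_Nf\|_{L^4(\T\times\Sp^4)}\le C_\ve N^{1/2+\ve}\|f\|_{L^2}.
$$
Interpolating with the $L^\infty$ bound $CN^2\|f\|_{L^2}$, we see that $X^{1,b_1}\subset L^p(\T\times\Sp^4)$ for $p<6$. Since $2\alpha+2<6$, it follows that $F(u_N)\to F(u)$ in $L^2([0,T]\times\Sp^4)$. So this term also tends to zero. As $\mathcal E$ is continuous on $H^1$, the energy is conserved.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $n\in\{4,5\}$. We write
$$
x=(\cos r\,e^{i\theta},\ \sin r\,\xi),\qquad 0\le r\le\pi/2,\quad \xi\in\Sp^{n-2},
$$
and again put $J=-i\partial_\theta$. The set $\{r=0\}$ is a great circle. The functions that do not depend on $\xi$ have the orthogonal basis
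$$
e_{m,l}=e^{im\theta}(\cos r)^{|m|}P_l^{(\frac{n-3}2,|m|)}(\cos2r)\in\Hk_{|m|+2l},\qquad m\in\mathbb Z,\ l\ge0,
$$
where the $P_l^{(\cdot,\cdot)}$ are Jacobi polynomials. Let $N$ be a large integer and $K=N^4$. Let $U$ be the multiple of $e_{0,N}$ that equals $1$ at $r=0$, and let $G=e_{K,0}=(x_1+ix_2)^K$. By \cite[(4.1.1), (4.3.3) and Theorem 7.32.1]{Sz},
\begin{equation}\label{UG}
\|U\|_{L^\infty}=\|G\|_{L^\infty}=1,\qquad \|U\|_{L^2}\approx N^{-\frac{n-2}2},\qquad \|G\|_{L^2}\approx K^{-\frac{n-1}4}.
\end{equation}
Throughout, $o(1)$ refers to $N\to\infty$. Bernstein's inequality gives $|\nabla U|\le2N$, and $|G|=(\cos r)^K$. Hence
\begin{equation}\label{tube}
\sup_{r\le K^{-1/3}}|U-1|=o(1),\qquad \|G\|_{L^2(r>K^{-1/3})}=o(1)\|G\|_{L^2}.
\end{equation}

\begin{rem}
Take $n=4$, $u=e^{it\Delta}U$ and $w=e^{it\Delta}G$. By \eqref{tube}, the left side of \eqref{main} is comparable to $\|G\|_{L^2}^2$, while $\|U\|_{H^s}\approx N^{s-1}$. This proves the last assertion of Theorem \ref{T1}.
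\end{rem}

We need one elliptic estimate, in which the symmetry saves a dimension.

\begin{lemma}\label{L4e}
Let $1\le\mu\le K$, $|\omega|\le C_0\mu^2$ and $|\Omega|\le C_0\mu$. Suppose that $R\in H^2(\Sp^n)$ is independent of $\xi$ and $2\pi/K$-periodic in $\theta$, and that $(-\Delta-\omega-\Omega J)R=h\in L^\infty$. Then
$$
\|R\|_{L^\infty}\le C\mu^{\frac{n-1}2}\|R\|_{L^2}+C\mu^{-2}\|h\|_{L^\infty},
$$
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Rescale the ball $B(x,1/\mu)$ to unit size. The equation becomes uniformly elliptic with bounded smooth coefficients, so interior estimates give
$$
|R(x)|\le C\mu^{n/2}\|R\|_{L^2(B(x,1/\mu))}+C\mu^{-2}\|h\|_{L^\infty}.
$$
The ball has at least $c\mu$ disjoint images under the symmetries of $R$. Indeed, we rotate in $\theta$ by multiples of $2\pi/K$ if $\cos r\ge1/2$, and we rotate in $\xi$ otherwise. Hence $\|R\|_{L^2(B(x,1/\mu))}^2\le C\mu^{-1}\|R\|_{L^2}^2$.
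\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $F(z)=\phi(|z|)z$. Then $F_z(0)=\phi(0)$, and $F_z(a)=\phi(a)+a\phi'(a)/2$ for $a>0$. If $F_z(a)=F_z(0)$ for all $a>0$, then $(a^2\phi)'=2a\phi(0)$ and $F$ is linear. We can therefore fix $a>0$ with
\begin{equation}\label{choice}
F_z(a)\ne F_z(0).
\end{equation}
Our solutions will satisfy $|u|\le a+1$. So we may multiply $F$ by a smooth radial cutoff equal to $1$ on $\{|z|\le a+2\}$, and assume that $F$ has compact support. Let $\Lambda$ be the Lipschitz constant of $F$, and let $\varpi$ be the modulus of continuity of $DF$. Constants below depend on $F$, $a$ and $s$, but not on $N$ or on $\ve\le1$.

Define $\eta>0$ by $\eta\|G\|_{H^s}=\ve$. Since $s\ge(n-1)/4$, \eqref{UG} gives
\begin{equation}\label{eta}
\eta\le C\ve,\qquad \eta\|G\|_{L^2}=o(1)\|U\|_{L^2}.
\end{equation}

\emph{Step 1: the linear operator.} We look for a solution $u(t)=e^{-it(\omega+\Omega J)}\Psi$. The group $e^{-it\Omega J}$ acts by rotations and $F$ is gauge invariant. So $u$ solves \eqref{nls} if
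\begin{equation}\label{ell}
\mathcal A\Psi=-F(\Psi),\qquad \mathcal A=-\Delta-\omega-\Omega J .
\end{equation}
We parametrize $\omega$ and $\Omega$ by $(\sigma_0,\sigma_1)\in[-2\Lambda,2\Lambda]^2$, through
$$
\omega=\lambda_{2N}+\sigma_0,\qquad \omega+\Omega K=\lambda_K+\sigma_1 .
$$
Then $\mathcal AU=-\sigma_0U$, $\mathcal AG=-\sigma_1G$ and $0<\Omega\le2K$.

Let $\mathcal X$ be the closed real span in $L^2$ of the functions $e_{jK,l}$, $j\in\mathbb Z$, $l\ge0$. It consists of the functions that are independent of $\xi$, are $2\pi/K$-periodic in $\theta$, and satisfy $\Psi(r,-\theta)=\overline{\Psi(r,\theta)}$. Thus $F$ maps $\mathcal X$ into itself. Let $\mathcal X^\perp$ be the orthogonal complement of $U$ and $G$ in $\mathcal X$, with projection $P^\perp$. For $h\in\mathcal X$ we write $h=h_0+h'$, where $h_0$ is the mean of $h$ in $\theta$.

Put $k=|j|K+2l$. The eigenvalue of $\mathcal A$ on $e_{jK,l}$ is
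$$
\mathcal A_{j,l}=\lambda_k-\omega-j(\lambda_K+\sigma_1-\omega).
$$
For large $N$,
\begin{equation}\label{eig}
|\mathcal A_{0,l}|\ge c\,\frac{l^2+N^2}N\quad(l\ne N),\qquad
\mathcal A_{j,l}\ge c\,\frac{k^2}K\quad\big(j\ne0,\ (j,l)\ne(1,0)\big).
\end{equation}
Indeed, the cases $j=0$ and $j=1$ follow from the spacing of the $\lambda_k$. For $j\le-1$ we have $\mathcal A_{j,l}\ge\lambda_k-\omega\ge k^2/2$. For $j\ge2$ we have $j\lambda_K\le k^2/2+(n-1)k$, so that $\mathcal A_{j,l}\ge k^2/2-2\Lambda j$.

It follows that $\mathcal A^{-1}$ maps $\mathcal X^\perp$ into $H^2$. As an operator on $\mathcal X^\perp$ it depends continuously on $(\sigma_0,\sigma_1)$. For $h\in\mathcal X^\perp$ and $0\le\nu\le2$,
\begin{equation}\label{inv}
\|\mathcal A^{-1}h_0\|_{H^\nu}\le CN^{\nu-1}\|h_0\|_{L^2},\qquad
\|\mathcal A^{-1}h'\|_{H^\nu}\le CK^{\nu-1}\|h'\|_{L^2}.
\end{equation}

\emph{Step 2: existence.} We seek $\Psi=aU+\eta G+R$ with $R\in\mathcal X^\perp$. Equation \eqref{ell} is equivalent to the system
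\begin{equation}\label{LS}
R=-\mathcal A^{-1}P^\perp F(\Psi),\qquad
\sigma_0=\frac{\langle F(\Psi),U\rangle}{a\|U\|_{L^2}^2},\qquad
\sigma_1=\frac{\langle F(\Psi),G\rangle}{\eta\|G\|_{L^2}^2}.
\end{equation}
By \eqref{inv}, the first equation is a contraction in $\mathcal X^\perp$ with constant $O(1/N)$. It has a unique solution $R$, which depends continuously on $(\sigma_0,\sigma_1)$.

We have $\|F(\Psi)\|_{L^2}\le\Lambda\|\Psi\|_{L^2}$. Since $F(\Psi_0)$ does not depend on $\theta$, we also have
$$
\|F(\Psi)'\|_{L^2}\le\|F(\Psi)-F(\Psi_0)\|_{L^2}\le\Lambda\|\Psi'\|_{L^2}.
$$
Combining these with \eqref{inv} and \eqref{eta}, we get for large $N$
\begin{equation}\label{size}
\|\Psi\|_{L^2}\le2a\|U\|_{L^2},\qquad \|\Psi'\|_{L^2}\le2\eta\|G\|_{L^2},
\end{equation}
and then, for $0\le\nu\le2$,
\begin{equation}\label{R}
\|R_0\|_{H^\nu}\le CN^{\nu-1}\|U\|_{L^2},\qquad
\|R'\|_{H^\nu}\le CK^{\nu-1}\eta\|G\|_{L^2}.
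\end{equation}
The inner products in \eqref{LS} are real, and $\langle F(\Psi),G\rangle=\langle F(\Psi)',G\rangle$. By \eqref{size}, both quotients in \eqref{LS} lie in $[-2\Lambda,2\Lambda]$. Brouwer's theorem now provides $(\sigma_0,\sigma_1)$ for which all of \eqref{LS} holds.

\emph{Step 3: pointwise bounds.} The functions
$$
\mathcal AR_0=a\sigma_0U-F(\Psi)_0,\qquad \mathcal AR'=\eta\sigma_1G-F(\Psi)'
$$
are uniformly bounded. Apply Lemma \ref{L4e} to $R_0$ with $\mu=N$; here the term $\Omega J$ drops out, since $JR_0=0$. Apply it to $R'$ with $\mu=K$. By \eqref{UG} and \eqref{R},
$$
\|R_0\|_{L^\infty}\le CN^{-1/2},\qquad
\|R'\|_{L^\infty}\le C\eta K^{\frac{n-5}4}+CK^{-2}.
$$
Since $n\le5$, it follows from \eqref{eta} that
\begin{equation}\label{sup}
\|\Psi_0-aU\|_{L^\infty}=o(1),\qquad \|\Psi'\|_{L^\infty}\le C\ve+o(1).
\end{equation}
Thus $|\Psi|\le a+1$ for small $\ve$ and large $N$, and $\Psi$ solves \eqref{ell} for the original $F$. By elliptic regularity $\Psi\in C^2$, and $\Psi$ is smooth if $F$ is.

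\emph{Step 4: the phase of the beam.} We have $\eta\sigma_1\|G\|_{L^2}^2=\langle F(\Psi)-F(\Psi_0),G\rangle$, and
$$
F(\Psi)-F(\Psi_0)=F_z(a)\Psi'+F_{\bar z}(a)\overline{\Psi'}+E,\qquad
|E|\le\varpi\big(|\Psi_0-a|+|\Psi'|\big)\,|\Psi'| .
$$
Now $\langle\Psi',G\rangle=\eta\|G\|_{L^2}^2$. By \eqref{R},
$$
\langle\overline{\Psi'},G\rangle=\langle\overline{R'},G\rangle=O(K^{-1})\,\eta\|G\|_{L^2}^2 .
$$
The function $\varpi$ is bounded, so \eqref{tube}, \eqref{size} and \eqref{sup} give
$$
|\langle E,G\rangle|\le\big(2\varpi(C\ve)+o(1)\big)\,\eta\|G\|_{L^2}^2 .
$$
We conclude that
\begin{equation}\label{phase}
|\sigma_1-F_z(a)|\le2\varpi(C\ve)+o(1).
\end{equation}

Because $s<(n-2)/2$, we have $\|U\|_{H^s}=o(1)$. By \eqref{R} with $\nu=s$, also $\|R\|_{H^s}=o(1)$. The solution $u=e^{-it(\omega+\Omega J)}\Psi$ therefore satisfies
\begin{equation}\label{u}
\sup_{t\in\mathbb R}\big\|u(t)-\eta e^{-it(\lambda_K+\sigma_1)}G\big\|_{H^s}=o(1).
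\end{equation}

\emph{Step 5: the comparison solution.} Repeat the construction with $a$ replaced by $0$ and with $\sigma_0=0$, working in the closed real span of the $e_{K,l}$, $l\ge0$. This space consists of the functions $e^{iK\theta}\psi(r)$ with $\psi$ real, so it is preserved by $F$. Now $\Psi_0=R_0=0$, the equation for $\sigma_0$ is absent, and the estimates for $\Psi'$ and $R'$ are unchanged. We obtain a global classical solution $v$ and a number $\tilde\sigma_1$ with
\begin{equation}\label{v}
\sup_{t\in\mathbb R}\big\|v(t)-\eta e^{-it(\lambda_K+\tilde\sigma_1)}G\big\|_{H^s}=o(1),\qquad
|\tilde\sigma_1-F_z(0)|\le2\varpi(C\ve)+o(1).
\end{equation}

Take $\ve$ so small that $4\varpi(C\ve)<|F_z(a)-F_z(0)|$, which is possible by \eqref{choice}. By \eqref{phase} and \eqref{v}, the bounded sequence $\sigma_1-\tilde\sigma_1$ converges along a subsequence $N_j\to\infty$ to some $\sigma\ne0$. Let $u_j,v_j$ be the corresponding solutions. Since $\eta\|G\|_{H^s}=\ve$, \eqref{u} and \eqref{v} show that $\|u_j(t)\|_{H^s}$ and $\|v_j(t)\|_{H^s}$ tend to $\ve$, and that
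$$
\|u_j(t)-v_j(t)\|_{H^s}\longrightarrow\ve\,|e^{-it\sigma}-1|=2\ve\,|\sin(\sigma t/2)| .
$$
The theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I, \emph{Geom. Funct. Anal.} 3 (1993), 107--156.

\bibitem{BGT02} N. Burq, P. G\'erard and N. Tzvetkov, An instability property of the nonlinear Schr\"odinger equation on $S^d$, \emph{Math. Res. Lett.} 9 (2002), 323--335.

\bibitem{BGT04} N. Burq, P. G\'erard and N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, \emph{Amer. J. Math.} 126 (2004), 569--605.

\bibitem{BGT05a} N. Burq, P. G\'erard and N. Tzvetkov, Bilinear eigenfunction estimates and the nonlinear Schr\"odinger equation on surfaces, \emph{Invent. Math.} 159 (2005), 187--223.

\bibitem{BGT05b} N. Burq, P. G\'erard and N. Tzvetkov, Multilinear eigenfunction estimates and global existence for the three dimensional nonlinear Schr\"odinger equations, \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005), 255--301.

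\bibitem{CDLY} X. Chen, X. T. Duong, S. Lee and L. Yan, A sharp regularity estimate for the Schr\"odinger propagator on the sphere, arXiv preprint, December 2020.

\bibitem{DZZ} Y. Deng, Y. Zhang and Z. Zhao, Sharp bilinear eigenfunction estimate, anisotropic Strichartz estimate, and energy-critical NLS, arXiv:2509.09565.

\bibitem{GP} P. G\'erard and V. Pierfelice, Nonlinear Schr\"odinger equation on four-dimensional compact manifolds, \emph{Bull. Soc. Math. France} 138 (2010), 119--151.

\bibitem{Gi} J. Ginibre, Le probl\`eme de Cauchy pour des EDP semi-lin\'eaires p\'eriodiques en variables d'espace (d'apr\`es Bourgain), \emph{Ast\'erisque} 237 (1996), 163--187.

\bibitem{He} S. Herr, The quintic nonlinear Schr\"odinger equation on three-dimensional Zoll manifolds, \emph{Amer. J. Math.} 135 (2013), 1271--1290.

\bibitem{HTT} S. Herr, D. Tataru and N. Tzvetkov, Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\mathbb T^3)$, \emph{Duke Math. J.} 159 (2011), 329--349.

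\bibitem{HS} X. Huang and C. D. Sogge, Strichartz estimates for the Schr\"odinger equation on Zoll manifolds, arXiv:2505.00884.

\bibitem{KT} H. Koch and N. Tzvetkov, Nonlinear wave interactions for the Benjamin--Ono equation, \emph{Int. Math. Res. Not.} (2005), no. 30, 1833--1847.

\bibitem{PTW} B. Pausader, N. Tzvetkov and X. Wang, Global regularity for the energy-critical NLS on $\mathbb S^3$, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014), 315--338.

\bibitem{QSZZ} S. Qian, Y. Song, R. Zhang and J. Zheng, Generic ill-posedness for Schr\"odinger equation with power-type nonlinearity on $\mathbb S^2$, arXiv:2606.31215.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

\bibitem{We} A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, \emph{Duke Math. J.} 44 (1977), 883--892.

\bibitem{Ya} J. Yang, Nonlinear Schr\"odinger equations on compact Zoll manifolds with odd growth, \emph{Sci. China Math.} 58 (2015), 1023--1046.

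\end{thebibliography}

\end{document}
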